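\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ust}{U_{\mathrm{stat}}(n)}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of concentration for U-statistics of order two\\ of uniformly ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hoeffding-type and Bernstein-type inequalities of Duchemin, De~Castro and Lacour for U-statistics of a uniformly ergodic Markov chain with bounded, $\pi$-canonical, index-dependent kernels. A telescoping identity writes the statistic as one martingale plus an additive functional. The conditional variance of the martingale, its largest jump and the additive functional are then all controlled by the same Hoeffding bound. The only concentration result used without proof is the Azuma--Hoeffding inequality. The resulting bound is sharper than the original ones, has explicit constants, and holds for every initial distribution.
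\end{abstract}

\section{Introduction}

A U-statistic of order two is a sum $\sum_{i<j}h_{i,j}(X_i,X_j)$. For independent variables and bounded canonical kernels its tails are well understood. Arcones and Gin\'e~\cite{AG} showed that it has exponential tails at scale $n$. Gin\'e, Lata{\l}a and Zinn~\cite{GLZ} obtained a Bernstein-type inequality with four regimes, and Houdr\'e and Reynaud-Bouret~\cite{HRB} gave a martingale proof with explicit constants.

For dependent variables and a fixed kernel, a variance bound for Markov chains is due to Fort, Moulines, Priouret and Vandekerkhove~\cite{FMPV}, and exponential bounds under mixing and smoothness conditions to Shen, Han and Witten~\cite{SHW}. Duchemin, De~Castro and Lacour~\cite{DDL} treated uniformly ergodic chains on a general state space, with kernels that may depend on $(i,j)$ and need not be smooth or symmetric. Their proof, which is the only one we know of, splits the statistic into about $\log n$ martingales and a remainder. For each martingale it bounds the conditional moments of all orders. This requires $L^p$ duality, Samson's version of Talagrand's inequality, and either Nummelin splitting or a spectral Bernstein inequality, depending on an extra hypothesis.

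We prove both main theorems of~\cite{DDL} without these tools and without distinguishing cases. One martingale is enough, and among its conditional moments only the second is needed. That moment is bounded by the squared norm of an additive functional of the chain with values in a Hilbert space. The summands of this functional have norm at most a constant times the variance parameter of~\cite{DDL}. A Hoeffding bound therefore already gives the variance term of the Bernstein-type inequality.

\subsection{Outline}

Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:main} states the inequality, recalls the theorems of~\cite{DDL} that it contains, and identifies the origin of each ingredient. The proofs are in Section~\ref{sec:proofs}. They use two standard lemmas, which are proved in the Appendix.

\section{Assumptions and notations}\label{sec:ass}

Let $(X_i)_{i\ge1}$ be a Markov chain on a measurable space $(E,\Sigma)$ with transition kernel $P$. The law of $X_1$ is arbitrary. We fix $n\ge2$ and write $\E_l$ for the conditional expectation given $X_1,\dots,X_l$. On a function of two variables, $P$ acts on the second one: $Pg(x,y)=\int g(x,z)P(y,dz)$. The three assumptions below are taken from~\cite{DDL}.

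\subsection{Uniform ergodicity}

\begin{assumption}\label{A1}
There are an integer $m\ge1$, a number $\delta_m>0$ and a probability measure $\mu$ such that $P^m(x,\cdot)\ge\delta_m\mu$ for all $x\in E$.
\end{assumption}

Let $\pi$ be the invariant distribution, and set
\[
\varepsilon_k:=2(1-\delta_m)^{\lfloor k/m\rfloor},\qquad \theta:=\sum_{k\ge0}\varepsilon_k=\frac{2m}{\delta_m}\ge2 .
\]
By Assumption~\ref{A1}, $P^m$ contracts signed measures of mass zero by the factor $1-\delta_m$ in total variation. This gives Doeblin's bound $|P^k(x,\cdot)-\pi|(E)\le\varepsilon_k$ for all $x$ and all $k\ge0$ (see~\cite[Theorem~8]{RR}). Hence, for bounded measurable $f$,
\begin{equation}\label{eq:mix}
\pi(f)=0\quad\Longrightarrow\quad\|P^kf\|_\infty\le\varepsilon_k\|f\|_\infty .
\end{equation}

We also use functions with values in $H=L^2(Z,\omega)$, where $(Z,\omega)$ is a finite measure space. Such a function is always given by a bounded jointly measurable function on $E\times Z$, integrals over $E$ are taken for each fixed $z\in Z$, and $\|f\|_\infty:=\sup_x\|f(x)\|_H$. By Minkowski's integral inequality, \eqref{eq:mix} holds for these functions too. Real functions correspond to the case where $Z$ is a point.

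\subsection{Upper-bounded Markov kernel}

\begin{assumption}\label{A2}
There are a number $\delta_M$ and a probability measure $\nu$ such that $P(x,\cdot)\le\delta_M\nu$ for all $x\in E$.
\end{assumption}

Comparing total masses shows that $\delta_M\ge1$.

\subsection{$\pi$-canonical and bounded kernels}

\begin{assumption}\label{A3}
For $1\le i<j\le n$, the kernel $h_{i,j}:E^2\to\mathbb R$ is bounded and measurable, and there is a constant $\E_\pi[h_{i,j}]$ such that $p_{i,j}:=h_{i,j}-\E_\pi[h_{i,j}]$ satisfies
\[
\int p_{i,j}(x,y)\,\pi(dy)=\int p_{i,j}(y,x)\,\pi(dy)=0\qquad\text{for all }x\in E .
\]
\end{assumption}

Theorem~1 of~\cite{DDL} requires in addition one of two conditions: \emph{(i)} $h_{i,j}$ does not depend on $i$, or \emph{(ii)} the law of $X_1$ has a density in $L^p(\pi)$ for some $p>1$. Theorem~2 of~\cite{DDL} requires stationarity. None of these conditions is needed here.

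\section{Main results}\label{sec:main}

\subsection{Preliminary comments}

We study
\[
\Ust:=\sum_{1\le i<j\le n}\big(h_{i,j}(X_i,X_j)-\E[h_{i,j}(X_i,X_j)]\big)
\]
in terms of the two parameters
\[
A:=2\max_{i<j}\|h_{i,j}\|_\infty,\qquad
B^2:=\max_i\,\sup_x\sum_{j=i+1}^n\int p_{i,j}(x,y)^2\,\nu(dy).
\]
Note that $|p_{i,j}|\le A$ and $B\le A\sqrt n$. The bounds of~\cite{DDL} involve $A$, an integer $t_n$ of order $\log n$, and
\begin{align*}
B_n^2&:=\max_{0\le k\le t_n}\max\Big\{\max_i\sup_x\sum_{j>i}\int\big(P^kp_{i,j}(x,y)\big)^2\nu(dy),\
\max_j\sup_y\sum_{i<j}\int\big(P^kp_{i,j}(x,y)\big)^2\pi(dx)\Big\},\\
C_n^2&:=\sum_{i<j}\E\int p_{i,j}(X_i,y)^2\,\nu(dy).
\end{align*}
The first entry for $k=0$ in the definition of $B_n^2$ is $B^2$, so $B\le B_n$. Also $C_n\le B\sqrt n$, which explains why $C_n$ does not appear in our bound.

\subsection{Exponential inequalities}

\begin{theorem}\label{thm:main}
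Under Assumptions~\ref{A1}, \ref{A2} and~\ref{A3}, for every initial distribution and every $u>0$, with probability at least $1-(3+\delta_M)e^{-u}$,
\[
\Ust\le42\,\theta^2\sqrt n\,u\,\Big(\delta_MB+A\sqrt{u+\log n}\Big).
\]
\end{theorem}

Replacing $h_{i,j}$ by $-h_{i,j}$ gives the same bound for the lower tail. The next statement is a direct consequence of Theorem~\ref{thm:main}.

\begin{theorem}[contains Theorems~1 and~2 of~\cite{DDL}]\label{thm:ddl}
Under Assumptions~\ref{A1}, \ref{A2} and~\ref{A3}, there are $\beta,\kappa>0$, depending only on $m,\delta_m,\delta_M$, such that the following holds. For every initial distribution, all $\gamma,\zeta\ge0$ and every $u>0$, with probability at least $1-\beta e^{-u}\log n$,
\[
\Ust\le\kappa\log(n)\Big(\big[\gamma+A\log(n)\sqrt n\big]\sqrt u+\big[A+B_n\sqrt n\big]u+2A\sqrt n\,u^{3/2}+A\big[u^2+\zeta\big]\Big).
\]
\end{theorem}

Parts a) and b) of~\cite[Theorem~1]{DDL} are the choices $(\gamma,\zeta)=(0,n)$ and $(C_n,n)$, stated there under \emph{(i)} and \emph{(ii)} respectively. The two assertions of~\cite[Theorem~2]{DDL} are the choices $(C_n,\log n)$ and $(0,\log n)$, stated there for stationary chains, the latter under \emph{(i)}.

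\subsection{Discussion}

\paragraph{The rate of Arcones and Gin\'e.}
If $u\le n$, then $\sqrt{u+\log n}\le\sqrt{2n}$. If $u>n$, then $\Ust\le An^2\le Anu$ surely. Since $B\le A\sqrt n$, Theorem~\ref{thm:main} gives, with probability at least $1-(3+\delta_M)e^{-u}$,
\[
\Ust\le42\,\theta^2(\delta_M+\sqrt2)\,A\,n\,u .
\]
This is the rate of~\cite{AG}, without the logarithmic factors of~\cite{DDL}.

\paragraph{Small variance.}
For the weighted kernels $h_{i,j}=h/(j-i)$ considered in~\cite{DDL}, we have $B\le\sqrt2A$. Taking $u=\log n$ gives a bound of order $A\sqrt n\log^{3/2}n$, against $A\sqrt n\log^{5/2}n$ there. For independent variables, the inequalities of~\cite{GLZ,HRB} can still be much sharper than both Theorem~\ref{thm:main} and the results of~\cite{DDL}.

\subsection{Connections with the literature}

The ingredients of the proof are known. The contribution lies in how they are combined.

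\begin{itemize}
\item The identity~\eqref{eq:tel} is a finite-horizon form of the martingale approximation by the Poisson equation, which goes back to Gordin~\cite{Gordin}. Atchad\'e and Cattaneo~\cite{AC} used a bivariate Poisson equation to prove limit theorems for quadratic forms of Markov chains. Here the equation is solved in one variable at a time.
\item The plan of bounding the conditional moments of a martingale through norms of vector-valued sums is that of~\cite{HRB} and~\cite{DDL}. The use of Assumption~\ref{A2} to replace $X_l$ by an independent variable of law $\nu$ is taken from~\cite{DDL}.
\item Lemma~\ref{lem:hoeff} combines the argument of Glynn and Ormoneit~\cite{GO} with Azuma's inequality in Hilbert space, for which see Pinelis~\cite{Pinelis}. Kachaiev, Villa and Rosasco~\cite{KVR} obtain Hilbert-valued bounds for uniformly ergodic chains by this route. We use a standard smoothing of the norm to reduce to the scalar inequality. Lemma~\ref{lem:freed} is a truncated form of Freedman's inequality~\cite{Freedman}.
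\end{itemize}

No intermediate result of~\cite{DDL} is used, and one of them appears to need correction. In the arXiv version, the paragraph ``Bounding $(\E[Z])^k$'' bounds $\sum_j\E|\sum_{i<j}p_{i,j}(X_i,X_j')|^k$, where the $X_j'$ are independent with law $\nu$, by a quantity of order $n$ for fixed $k$. For independent signs, $h_{i,j}(x,y)=xy$ and $k=2$, this sum equals $n(n-1)/2$. Theorem~\ref{thm:ddl} shows that the final statements of~\cite{DDL} are nevertheless correct.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ddl}}

Given bounded functions $f_s,\dots,f_n$ on $E$, put $F_l:=\sum_{j=l}^nP^{j-l}f_j$ and $F_{n+1}:=0$. Then $f_l=F_l-PF_{l+1}$, so along every trajectory
\begin{equation}\label{eq:tel}
\sum_{l=s}^nf_l(X_l)=F_s(X_s)+\sum_{l=s+1}^n\big(F_l(X_l)-PF_l(X_{l-1})\big).
\end{equation}

Set $p_{i,i}:=0$ and, for $1\le i\le l\le n$,
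\[
g_{i,l}:=\sum_{j=l}^nP^{j-l}p_{i,j}.
\]
Since $p_{i,j}$ is $\pi$-centered in its second variable, \eqref{eq:mix} bounds $g_{i,l}$. Since it is $\pi$-centered in its first variable, so is $g_{i,l}$, by Fubini's theorem. Thus
\begin{equation}\label{eq:g}
|g_{i,l}|\le\theta A,\qquad\int g_{i,l}(x,y)\,\pi(dx)=0\quad\text{for all }y\in E .
\end{equation}
Define
\[
S_l(y):=\sum_{i<l}g_{i,l}(X_i,y),\qquad W_l:=S_l(X_l),\qquad q_i(x):=g_{i,i}(x,x).
\]
Apply~\eqref{eq:tel} with $s=i$ and $f_j=p_{i,j}(X_i,\cdot)$, and sum over $i$. For $i<l$ the Markov property gives $Pg_{i,l}(X_i,X_{l-1})=\E_{l-1}[g_{i,l}(X_i,X_l)]$, so
\[
\sum_{i<j}p_{i,j}(X_i,X_j)=\sum_{l=2}^n(W_l-\E_{l-1}W_l)+\sum_{i=1}^nq_i(X_i).
\]
Subtracting expectations, we obtain
\begin{equation}\label{eq:dec}
\Ust=M+R,\qquad M:=\sum_{l=2}^n(W_l-\E_{l-1}W_l),\qquad R:=\sum_{i=1}^n\big(q_i(X_i)-\E[q_i(X_i)]\big).
\end{equation}

Both theorems are trivial if $A=0$, so assume $A>0$. For $u\ge1$ put
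\[
b:=14\,\theta^2\sqrt n\,\Big(\delta_MB+A\sqrt{u+\log n}\Big).
\]
The following two estimates are proved in Sections~\ref{sec:M} and~\ref{sec:R}.

\begin{proposition}\label{prop:M}
For $u\ge1$, $\ \Prob(M>2bu)\le(2+\delta_M)e^{-u}$.
\end{proposition}

\begin{proposition}\label{prop:R}
For $u\ge1$, $\ \Prob(R>b)\le e^{-u}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u<1$, then $(3+\delta_M)e^{-u}>1$ and there is nothing to prove. If $u\ge1$, then~\eqref{eq:dec} and the two propositions give $\Ust\le2bu+b\le3bu$ with the stated probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ddl}]
Take $\beta=(3+\delta_M)/\log2$ and $\kappa=84\,\theta^2\delta_M$. Then $\beta\log n\ge3+\delta_M$, and again we may assume $u\ge1$. Since $n\ge2$, we have $1\le2\log n$ and $\sqrt{u+\log n}\le\sqrt u\sqrt{1+\log n}\le2\log(n)\sqrt u$. As $B\le B_n$, the bound of Theorem~\ref{thm:main} is at most
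\[
\kappa\log(n)\big(B_n\sqrt n\,u+A\sqrt n\,u^{3/2}\big).
\]
The remaining terms in Theorem~\ref{thm:ddl} are nonnegative.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:M}}\label{sec:M}

We use two lemmas, proved in Appendices~\ref{app:hoeff} and~\ref{app:freed}.

\begin{lemma}\label{lem:hoeff}
Under Assumption~\ref{A1}, let $f_1,\dots,f_n$ be $H$-valued functions on $E$ with $\pi(f_i)=0$ and $\|f_i\|_\infty\le c$. Then, for $v\ge1$,
\[
\Prob\Big(\Big\|\sum_{i=1}^nf_i(X_i)\Big\|_H>6\theta c\sqrt{nv}\Big)\le e^{-v}.
\]
\end{lemma}

\begin{lemma}\label{lem:freed}
Let $W_2,\dots,W_n$ be any bounded adapted real variables. Put $M=\sum_l(W_l-\E_{l-1}W_l)$ and $V=\sum_l\E_{l-1}[W_l^2]$. Then, for all $b,u>0$,
\[
\Prob(M>2bu)\le e^{-u}+\Prob\big(\max_lW_l>b\big)+\Prob\big(V>b^2u\big).
\]
\end{lemma}

By Lemma~\ref{lem:freed}, it suffices to bound the last two probabilities by $\delta_Me^{-u}$ and $e^{-u}$. The function $S_l$ is determined by $X_1,\dots,X_{l-1}$. Hence, by Assumption~\ref{A2}, for every measurable $\varphi\ge0$,
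\begin{equation}\label{eq:dom}
\E_{l-1}[\varphi(W_l)]=\int\varphi(S_l(y))\,P(X_{l-1},dy)\le\delta_M\int\varphi(S_l(y))\,\nu(dy).
\end{equation}

\paragraph{Bounding the jumps.}
Fix $l$ and $y$. By~\eqref{eq:g}, Lemma~\ref{lem:hoeff} applies to the real functions $f_i=\ind_{i<l}\,g_{i,l}(\cdot,y)$, with $c=\theta A$ and $v=u+\log n$. It gives $\Prob(S_l(y)>b)\le e^{-u}/n$. Taking expectations in~\eqref{eq:dom} with $\varphi=\ind_{(b,\infty)}$, we get
\[
\Prob\big(\max_lW_l>b\big)\le\delta_M\sum_{l=2}^n\int\Prob(S_l(y)>b)\,\nu(dy)\le\delta_Me^{-u}.
\]

\paragraph{Bounding the conditional variance.}
Let $H$ be the $L^2$ space of $\{2,\dots,n\}\times E$, equipped with the product of the counting measure and $\nu$. Define $G_i:E\to H$ by
\[
G_i(x)(l,y):=\ind_{i<l}\,g_{i,l}(x,y).
\]
Then $\pi(G_i)=0$ by~\eqref{eq:g}. Inequality~\eqref{eq:dom} with $\varphi(t)=t^2$ gives
\begin{equation}\label{eq:V}
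V\le\delta_M\sum_{l=2}^n\int S_l(y)^2\,\nu(dy)=\delta_M\Big\|\sum_{i=1}^nG_i(X_i)\Big\|_H^2 .
\end{equation}

It remains to bound $\|G_i\|_\infty$. Let $f$ be a bounded real function with $\pi(f)=0$. Then $\pi(Pf)=0$, and $(Pf)^2\le P(f^2)\le\delta_M\nu(f^2)$. So~\eqref{eq:mix}, applied to $Pf$, gives for $k\ge1$
\[
\|P^kf\|_{L^2(\nu)}\le\|P^{k-1}(Pf)\|_\infty\le\varepsilon_{k-1}\sqrt{\delta_M}\,\|f\|_{L^2(\nu)} .
\]
Write $g_{i,l}=\sum_{k=0}^{n-l}P^kp_{i,l+k}$. The triangle inequality in $H$ and the last estimate with $f=p_{i,l+k}(x,\cdot)$ yield
\[
\|G_i(x)\|_H\le\sum_{k\ge0}\Big(\sum_{l=i+1}^{n-k}\big\|P^kp_{i,l+k}(x,\cdot)\big\|_{L^2(\nu)}^2\Big)^{1/2}
\le\Big(1+\sqrt{\delta_M}\sum_{k\ge1}\varepsilon_{k-1}\Big)B\le2\theta\sqrt{\delta_M}\,B .
\]
By~\eqref{eq:V} and Lemma~\ref{lem:hoeff} with $v=u$, we conclude that $\sqrt V\le12\,\theta^2\delta_MB\sqrt{nu}\le b\sqrt u$ with probability at least $1-e^{-u}$. \qed

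\subsection{Proof of Proposition~\ref{prop:R}}\label{sec:R}

Put $f_i=q_i-\pi(q_i)$, so that $R=\sum_if_i(X_i)-\sum_i\E[f_i(X_i)]$. By~\eqref{eq:g}, $\|f_i\|_\infty\le2\theta A$. By~\eqref{eq:mix},
\[
\sum_{i=1}^n\big|\E[f_i(X_i)]\big|=\sum_{i=1}^n\big|\E[P^{i-1}f_i(X_1)]\big|\le2\theta^2A .
\]
Lemma~\ref{lem:hoeff} with $v=u$ now gives $R\le12\,\theta^2A\sqrt{nu}+2\theta^2A\le b$ with probability at least $1-e^{-u}$. \qed

\begin{thebibliography}{99}

\bibitem{AG} M.~A. Arcones and E.~Gin\'e. Limit theorems for $U$-processes. \emph{Ann. Probab.} 21 (1993), 1494--1542.

\bibitem{AC} Y.~F. Atchad\'e and M.~D. Cattaneo. Limit theorems for quadratic forms of Markov chains. arXiv:1108.2743 (2011).

\bibitem{Azuma} K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{DDL} Q.~Duchemin, Y.~De~Castro and C.~Lacour. Concentration inequality for U-statistics of order two for uniformly ergodic Markov chains. \emph{Bernoulli} 29 (2023), 929--956. Numbering refers to arXiv:2011.11435.

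\bibitem{FMPV} G.~Fort, E.~Moulines, P.~Priouret and P.~Vandekerkhove. A simple variance inequality for U-statistics of a Markov chain with applications. \emph{Statist. Probab. Lett.} 82 (2012), 1193--1201.

\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{GLZ} E.~Gin\'e, R.~Lata{\l}a and J.~Zinn. Exponential and moment inequalities for U-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 13--38.

\bibitem{GO} P.~W. Glynn and D.~Ormoneit. Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statist. Probab. Lett.} 56 (2002), 143--146.

\bibitem{Gordin} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{HRB} C.~Houdr\'e and P.~Reynaud-Bouret. Exponential inequalities, with constants, for U-statistics of order two. In \emph{Stochastic Inequalities and Applications}, Birkh\"auser, 2003, 55--69.

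\bibitem{KVR} O.~Kachaiev, S.~Villa and L.~Rosasco. Learning ergodic dynamical systems from a finite trajectory. arXiv:2607.22399 (2026).

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{RR} G.~O. Roberts and J.~S. Rosenthal. General state space Markov chains and MCMC algorithms. \emph{Probab. Surv.} 1 (2004), 20--71.

\bibitem{SHW} Y.~Shen, F.~Han and D.~Witten. Exponential inequalities for dependent V-statistics via random Fourier features. \emph{Electron. J. Probab.} 25 (2020).

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:hoeff}}\label{app:hoeff}

We may assume $c>0$. Put $a=2\theta c$ and apply~\eqref{eq:tel} with $s=1$. It gives $\sum_if_i(X_i)=\sum_ld_l$, where $d_1=F_1(X_1)$ and $d_l=F_l(X_l)-PF_l(X_{l-1})$ for $l\ge2$. By~\eqref{eq:mix}, $\|F_l\|_\infty\le\theta c$, so $\|d_l\|_H\le a$. Moreover $\E_{l-1}d_l=0$ for $l\ge2$. Set
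\[
N_0:=0,\qquad N_l:=d_1+\dots+d_l,\qquad r_l:=\big(\|N_l\|_H^2+na^2\big)^{1/2},\qquad\eta_l:=\frac{\langle N_{l-1},d_l\rangle_H}{r_{l-1}} .
\]
The $\eta_l$ are real martingale differences with $\eta_1=0$ and $|\eta_l|\le a$. Expanding the square and using $r_{l-1}\ge a\sqrt n$, we get
\[
r_l-r_{l-1}\le\frac{r_l^2-r_{l-1}^2}{2r_{l-1}}=\eta_l+\frac{\|d_l\|_H^2}{2r_{l-1}}\le\eta_l+\frac a{2\sqrt n}.
\]
Since $r_0=a\sqrt n$, summing gives $\|N_n\|_H\le r_n\le\frac32a\sqrt n+\sum_l\eta_l$. The Azuma--Hoeffding inequality~\cite{Azuma} states that a sum of $n$ real martingale differences bounded by $a$ exceeds $a\sqrt{2nv}$ with probability at most $e^{-v}$. Outside this event, as $v\ge1$,
\[
\|N_n\|_H\le\big(\tfrac32+\sqrt2\big)a\sqrt{nv}\le6\theta c\sqrt{nv}.
\]
This proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:freed}}\label{app:freed}

Put $w_l=W_l/b$, $\alpha_l=\E_{l-1}[w_l+w_l^2]$ and $\xi_l=\ind_{w_l\le1}\,e^{w_l-\alpha_l}$. For every real $t$ we have $\ind_{t\le1}\,e^t\le1+t+t^2$. Hence $\E_{l-1}\xi_l\le(1+\alpha_l)e^{-\alpha_l}\le1$, and therefore $\E\prod_l\xi_l\le1$. On the event $\{M>2bu,\ \max_lW_l\le b,\ V\le b^2u\}$,
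\[
\prod_l\xi_l=\exp\Big(\frac Mb-\frac V{b^2}\Big)>e^u .
\]
By Markov's inequality this event has probability at most $e^{-u}$, which proves the lemma. \qed

\end{document}
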